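\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1 (#2).}}

\title{Hydrodynamic Limit of the Symmetric Exclusion Process on Riemannian Manifolds: Optimal Bandwidth and the Percolation Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

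\begin{document}
\maketitle

\begin{abstract}
Consider the symmetric exclusion process on the Poisson neighborhood graph with intensity $Ne^{-U}$ and bandwidth $h_N\to0$ on a complete Riemannian manifold of dimension $m\ge2$. We prove that its quenched hydrodynamic limit is the heat semigroup of the weighted Laplacian if and only if $Nh_N^m\to\infty$ and the weighted manifold is stochastically complete. The previous result required $Nh_N^{m+2}/\log N\to\infty$, a lower Ricci bound and a bounded weight. We also treat $Nh_N^m\to\lambda\in(0,\infty)$, for almost every $\lambda$, and for every $\lambda$ if $U$ is a Morse function. In that regime part of the mass is frozen, and the rest follows a homogenized diffusion confined to the region where the graph percolates.
\end{abstract}

\section{Introduction}
A hydrodynamic limit describes the density of a large particle system by a partial differential equation; see Kipnis and Landim \cite{KL}. For the symmetric exclusion process (SEP), duality reduces the derivation to the study of one random walk, which makes it possible to leave the lattice. Van Ginkel and Redig \cite{GR} treated graphs approximating a compact manifold. Junn\'e, Redig and Versendaal \cite{JRV} considered a complete $m$-dimensional manifold, a Poisson process of intensity $Ne^{-U}$, and edges of length at most $h_N$. Their main theorem gives the heat equation of $\Delta-\nabla U\cdot\nabla$ when the Ricci curvature is bounded below, $e^{-U}$ is bounded, the weighted manifold is stochastically complete, and
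\begin{equation}\label{old}
Nh_N^{m+2}/\log N\to\infty .
\end{equation}
Ishiwata, Kawabi and Tsunoda \cite{IKT} recently dispensed with the first two hypotheses for a different exclusion process, defined on deterministic graphs built from partitions of the manifold.

Condition \eqref{old} forces the mean degree, which is of order $Nh_N^m$, to exceed $N^{2/(m+2)}$. It comes from asking the graph Laplacian of a smooth function to converge at every vertex. Sparser graphs have mainly been studied in flat space with a stationary environment. There Faggionato \cite{F08,F22} proved hydrodynamic limits, including on percolation clusters, and Braides and Caroccia \cite{BC} and Caroccia \cite{C} proved convergence and compactness results for Dirichlet energies on Poisson clouds. Armstrong and Venkatraman \cite{AV} obtained quantitative homogenization at every supercritical intensity, and they point out that their proof can be adapted to varying coefficients and to manifolds. On compact manifolds with uniform intensity, Dubin, Gorski and Michelen \cite{DGM} identified the limit of the graph distance throughout the supercritical regime.

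We improve the main theorem of \cite{JRV} in three directions. First, for $m\ge2$ we replace \eqref{old} by $Nh_N^m\to\infty$, at any speed, and we show that this is necessary. The graph may thus be far below its connectivity threshold. Second, the only global hypothesis left on the complete manifold is stochastic completeness, which is also necessary. Third, we find the limit when the mean degree stays bounded. The intensity may then cross the percolation threshold inside the manifold, and the limiting equation degenerates on the interface. This last result omits a Lebesgue-null set of values of $\lim Nh_N^m$, which is empty for Morse potentials. Remark \ref{open} explains what would remove the exception.

The proof replaces pointwise convergence of generators by variational convergence of energies, and it draws on several known ideas. Testing the empirical measure against a resolvent is the corrected empirical measure method of Jara and Landim \cite{JL} and Gon\c calves and Jara \cite{GJ}, also used in \cite{F22}. Working with the martingale problem is as in \cite{IKT}. The subadditive cell problem is due to Dal Maso and Modica \cite{DM}, and coarse-graining by good cubes follows \cite{AP,AD,AV}. We use the resolvent killed outside a large ball. Its error has a sign, so conservation of mass in the limit controls it, and no information about the graph near infinity is needed.

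Section \ref{s:main} states the results. Section \ref{s:ex} constructs the SEP and the limiting diffusion. Section \ref{s:abs} derives the hydrodynamic limit from three properties of the energies, and Section \ref{s:conv} verifies them. Section \ref{s:sharp} proves necessity. Auxiliary lemmas are in the appendix.

\section{Main result}\label{s:main}
Let $M$ be a geodesically complete connected Riemannian manifold of dimension $m$, with distance $d$ and a base point $o$. Let $U\in C^\infty(M)$, $p=e^{-U}$ and $d\mu=p\,d\Vol$. Let $k:[0,\infty)\to[0,\infty)$ be a bounded Borel function that vanishes outside $[0,1]$ and is not almost everywhere zero. Put
\[
C_k=\frac12\int_{\R^m}k(|z|)z_1^2\,dz .
\]
We fix bandwidths $h=h_N\to0$ and write $n=n_N=Nh^m$.

\begin{definition}[Random neighborhood graph]
The vertex set $V_N$ of $G_N$ is a Poisson process of intensity $N\mu$. Distinct vertices $x,y$ are adjacent if $d(x,y)\le h$. The joint law of the sets $V_N$, $N\ge1$, is arbitrary. The jump rates are
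\[
c_N(x,y)=\frac{k_{xy}}{Nh^{m+2}\sqrt{p(x)p(y)}},\qquad k_{xy}=k\big(d(x,y)/h\big)\mathbf 1_{x\neq y}.
\]
\end{definition}
These are the diffusively rescaled rates of \cite{JRV}. The factor $1/N$ is absent from the weights displayed there, but it is present in their consistency proof.

\begin{definition}[SEP]
An SEP on $G_N$ is a c\`adl\`ag process $\eta^N_t$ in $\{0,1\}^{V_N}$ that solves the martingale problem for
\[
\mathcal L_NF(\eta)=\frac12\sum_{x,y\in V_N}c_N(x,y)\big(F(\eta^{x,y})-F(\eta)\big)
\]
on functions $F$ of finitely many coordinates. Here $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged.
\end{definition}
An SEP always exists (Proposition \ref{exist}). We do not claim that it is unique. Our theorems hold for every SEP, and in particular for the one constructed in \cite{JRV}. Put
\[
\mu_N=\frac1N\sum_{x\in V_N}\delta_x,\qquad \pi^N_t=\frac1N\sum_{x\in V_N}\eta^N_t(x)\delta_x .
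\]
For fixed graphs, we say that the SEP has \emph{hydrodynamic limit} $\rho$ if, for all $t_0>0$ and $\psi\in C_c(M)$,
\[
\sup_{t\le t_0}\Big|\langle\pi_t^N,\psi\rangle-\int\psi\rho_t\,d\mu\Big|\to0\quad\text{in probability.}
\]
This implies convergence in the Skorokhod space of paths of Radon measures with the vague topology.

\begin{theorem}[Quenched hydrodynamic limit]\label{dense}
Suppose that $(M,\mu)$ is stochastically complete and that $Nh_N^m\to\infty$. If $m=1$, suppose that $Nh_N/\log N\to\infty$. Then the following holds for almost every realization of $(G_N)$. Every sequence of SEPs such that $\pi_0^N\to\rho_0\mu$ vaguely in probability has hydrodynamic limit $\rho_t=P_t\rho_0$, where $P_t$ is the minimal heat semigroup of
\[
\partial_t\rho=C_k(\Delta-\nabla U\cdot\nabla)\rho .
\]
Conversely, if $\liminf Nh_N^m<\infty$, or if $(M,\mu)$ is not stochastically complete, then this conclusion fails almost surely.
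\end{theorem}

We turn to the case $m\ge2$ and $n\to\lambda\in(0,\infty)$. Let $\omega_s$ be a Poisson process of intensity $s$ in $\R^m$, with edges between points at distance at most $1$. Let $\theta(s)$ be the probability that $0$ lies in an infinite component of $\omega_s\cup\{0\}$, and let $\lambda_c=\inf\{s:\theta(s)>0\}\in(0,\infty)$. For a bounded Borel set $A$ and $\xi\in\R^m$, put
\[
\nu_s(A,\xi)=\min_f\frac1{2s^2}\sum_{x\in\omega_s\cap A}\ \sum_{y\in\omega_s}k(|x-y|)\big(f(x)-f(y)\big)^2,
\]
where $f(x)=\xi\cdot x$ at all points within distance $1$ of $\R^m\setminus A$. The \emph{effective conductivity} is
\[
\sigma(s)=\lim_{L\to\infty}L^{-m}\,\E\,\nu_s([0,L)^m,e_1).
\]
The limit exists, is nondecreasing in $s$, and satisfies $\sigma\le2C_k\theta$ (Lemma \ref{sigma}). Under (A1) below it is positive for $s>\lambda_c$ (Lemma \ref{pos}). Define
\[
\Omega=\{\lambda p>\lambda_c\},\qquad\theta_\lambda=\theta(\lambda p),\qquad\sigma_\lambda=\sigma(\lambda p),\qquad\gamma=\theta_\lambda\mu .
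\]
Let $P_t$ be the semigroup on $L^2(\Omega,\gamma)$ of the Dirichlet form
\begin{equation}\label{form}
\cE(u)=\int_\Omega\sigma_\lambda|\nabla u|^2d\mu,\qquad\cF=\{u\in L^2(\Omega,\gamma)\cap W^{1,1}_{\rm loc}(\Omega):\cE(u)<\infty\}.
\end{equation}
Thus $u_t=P_tu_0$ solves
\[
\theta_\lambda\,\partial_tu=e^U\dv\big(e^{-U}\sigma_\lambda\nabla u\big)\quad\text{in }\Omega,
\]
and the choice of the maximal domain $\cF$ expresses that there is no flux through $\partial\Omega$. We use three assumptions.
\begin{itemize}
\item[(A1)] $k>0$ almost everywhere on $[0,1]$, so that particles jump along all edges of $G_N$.
\item[(A2)] The limit is conservative: $P_t1=1$.
\item[(A3)] The set $Z=\{\lambda p=\lambda_c\}\cap\{\nabla U=0\}$ has zero capacity. That is, for every compact $S\subset Z$ there are functions $\chi\in C_c^\infty(M;[0,1])$ equal to $1$ near $S$ and with arbitrarily small $H^1$ norm.
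\end{itemize}
Let $\cG_N$ be the union of the components of $G_N$ whose diameter for $d$ is at least $\sqrt h$. Let $\gamma_N$ and $\varpi^N_t$ be the restrictions of $\mu_N$ and $\pi^N_t$ to $\cG_N$.

\begin{theorem}[Quenched hydrodynamic limit in the percolation regime]\label{sparse}
Let $m\ge2$ and $Nh_N^m\to\lambda\in(0,\infty)$, and assume \textup{(A1)--(A3)}. Then for almost every realization of $(G_N)$ we have $\gamma_N\to\gamma$ vaguely, and the following holds. Every sequence of SEPs such that $\pi_0^N\to\rho_0\mu$ and $\varpi_0^N\to u_0\gamma$ vaguely in probability has hydrodynamic limit
\begin{equation}\label{limit}
\rho_t=\rho_0+\theta_\lambda\,(P_tu_0-u_0)\ \text{ on }\Omega,\qquad\rho_t=\rho_0\ \text{ on }M\setminus\Omega .
\end{equation}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item If the initial occupations are independent with means $\rho_0(x)$, for a continuous $\rho_0$, then $u_0=\rho_0$. In this case $\rho_t=(1-\theta_\lambda)\rho_0+\theta_\lambda P_t\rho_0$.
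\item Assumption (A2) is necessary for \eqref{limit}, as the full configuration shows. It holds whenever $\mu(B(o,r))\le Ce^{Cr}$ for all $r$ (Lemma \ref{cons}). By the Bishop--Gromov inequality, this covers all weighted manifolds considered in \cite{JRV}.
\item By Sard's theorem, $Z$ is empty for almost every $\lambda$. Points have zero capacity when $m\ge2$, so (A3) holds for every $\lambda$ if the critical points of $U$ are isolated. If $U=0$, it holds for every $\lambda\ne\lambda_c$.
\end{enumerate}
\end{remark}

We prove the two theorems together. In the setting of Theorem \ref{dense} we write $\lambda=\infty$ and set
\[
\Omega=M,\qquad Z=\emptyset,\qquad\theta_\lambda=1,\qquad\sigma_\lambda=C_k,\qquad\cG_N=V_N,
\]
and we do not assume (A1). By Lemma \ref{core}, the form \eqref{form} then generates the minimal heat semigroup. So (A2) is stochastic completeness, and \eqref{limit} reads $\rho_t=P_t\rho_0$.

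\section{Existence of the SEP and of the limiting diffusion}\label{s:ex}
\begin{proposition}\label{exist}
Almost surely, an SEP on $G_N$ exists for every initial law.
\end{proposition}
\begin{proof}
Bounded subsets of $M$ are relatively compact, so $G_N$ is locally finite. Hence $\mathcal L_N$ preserves the functions of finitely many coordinates. These are dense in the continuous functions on the compact space $\{0,1\}^{V_N}$, and $\mathcal L_N1=0$. Since $\mathcal L_N$ satisfies the positive maximum principle, its martingale problem has a solution \cite[Chapter 4, Theorem 5.4]{EK}.
\end{proof}

The functions $\theta_\lambda$ and $\sigma_\lambda$ are bounded, and locally bounded away from zero in $\Omega$. Hence \eqref{form} is a Dirichlet form and $\cF\subset H^1_{\rm loc}(\Omega)$. We write $\mathsf R_\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$. Under (A3) the level set $\{\lambda p=\lambda_c\}$ has measure zero, being the union of a hypersurface and of $Z$. Therefore
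\begin{equation}\label{null}
\theta_\lambda=\sigma_\lambda=0\quad\text{almost everywhere on }M\setminus\Omega .
\end{equation}

\begin{lemma}\label{core}
Under \textup{(A3)}, the restrictions to $\Omega$ of functions in $C_c^\infty(M)$ are dense in $\cF$.
\end{lemma}
\begin{proof}
By truncation it suffices to approximate a bounded $u\in\cF$. Let $\chi_r=\min\{1,(2-d(o,\cdot)/r)_+\}$. Since $\sigma_\lambda\le2C_k\theta_\lambda$, we have $\chi_ru\to u$ in $\cF$ as $r\to\infty$. So we may assume that $u$ vanishes outside a compact subset $S$ of $M$. If $\lambda=\infty$, mollification finishes the proof.

Let $\lambda<\infty$. Multiplying by $1-\chi$, with $\chi$ from (A3), we may also assume that $S\cap Z=\emptyset$. Let $\Phi_t$ be the flow of $\zeta\nabla p$, where $\zeta\in C_c^\infty(M)$ is nonnegative, and positive on $S$. For $t>0$ we have $p\circ\Phi_t\ge p$. The function $u\circ\Phi_t$ lies in $H^1_{\rm loc}(\Phi_t^{-1}\Omega)$ and vanishes outside $\Phi_t^{-1}S$.

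The open set $\Phi_t^{-1}\Omega$ contains the compact set $\overline\Omega\cap\Phi_t^{-1}S$. Otherwise $p$ would equal $\lambda_c/\lambda$ along a trajectory ending in $S$, and its endpoint would be in $Z$. After multiplication by a cutoff, $u\circ\Phi_t$ thus agrees on $\Omega$ with a compactly supported function in $H^1(M)$. So it belongs to the closure of $C_c^\infty(M)$ in $\cF$.

Since $\sigma$ is nondecreasing, $\sigma_\lambda\le\sigma_\lambda\circ\Phi_t$. A change of variables gives $\cE(u\circ\Phi_t)\le C\cE(u)$ for $t\le1$. Also $u\circ\Phi_t\to u$ in $L^2(\gamma)$ as $t\to0$, so the convergence holds weakly in $\cF$. A closed subspace is weakly closed, and the lemma follows.
\end{proof}

\begin{lemma}\label{cons}
If $\mu(B(o,r))\le Ce^{Cr}$ for all $r$, then \textup{(A2)} holds.
\end{lemma}
\begin{proof}
We use the exponential weight argument of Gaffney and Davies. Choose $\beta$ with $\int e^{-2\beta d(o,\cdot)}d\mu<\infty$, and let $\alpha=4C_k\beta^2$. For $\psi\in C_c(M;[0,1])$, the function $f=\alpha\mathsf R_\alpha\psi$ takes values in $[0,1]$ and satisfies
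\[
\cE(f,v)=\alpha\int(\psi-f)v\,d\gamma,\qquad v\in\cF .
\]
Take $v=w^2f$ with $w=\exp(\beta\min\{d(o,\cdot),r\})$. Since
\[
2\sigma_\lambda|wf\,\nabla w\cdot\nabla f|\le\tfrac12\sigma_\lambda w^2|\nabla f|^2+\alpha\theta_\lambda w^2f^2,
\]
the integral $\int\sigma_\lambda w^2|\nabla f|^2d\mu$ is bounded uniformly in $r$. By Cauchy--Schwarz, $\sigma_\lambda|\nabla f|\in L^1(\mu)$. Now take $v=\chi_r$ and let $r\to\infty$ to get $\int f\,d\gamma=\int\psi\,d\gamma$. By symmetry $\alpha\mathsf R_\alpha1=1$, and hence $P_t1=1$.
\end{proof}

\section{Abstract hydrodynamic limit via duality}\label{s:abs}
The generator and the energy of a single random walk are
\[
L_Nf(x)=\sum_{y\in V_N}c_N(x,y)\big(f(y)-f(x)\big),\qquad
\cE_N(f;A)=\frac1{2N}\sum_{x\in V_N\cap A}\sum_{y\in V_N}c_N(x,y)\big(f(x)-f(y)\big)^2 .
\]
We write $\cE_N(f)=\cE_N(f;M)$. Duality is the identity $\mathcal L_N\langle\pi^N,f\rangle=\langle\pi^N,L_Nf\rangle$ for finitely supported $f$.

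Following Garc\'ia Trillos and Slep\v cev \cite{GS}, for uniformly bounded $f_N:V_N\to\R$ we write $f_N\to f$ if
\[
\int\Psi(x,f_N(x))\,d\gamma_N\to\int\Psi(x,f(x))\,d\gamma\qquad\text{for all }\Psi\in C_c(M\times\R).
\]
Call $(f_N)$ \emph{admissible} if $\|f_N\|_\infty$ and $\cE_N(f_N)$ are bounded in $N$. Consider three properties of a fixed sequence of graphs.
\begin{itemize}
\item[(I)] (Mobile vertices). $\gamma_N\to\gamma$ vaguely.
\item[(II)] (Compactness and lower bound). Every subsequence of an admissible sequence has a further subsequence along which $f_N\to f$, with $f\in W^{1,1}_{\rm loc}(\Omega)$ and $\cE(f)\le\liminf\cE_N(f_N)$.
\item[(III)] (Upper bound). For each $\varphi\in C_c^\infty(M)$ there are $\varphi_N:V_N\to\R$, supported in a fixed compact set, with $\sup_{V_N}|\varphi_N-\varphi|\to0$ and $\limsup\cE_N(\varphi_N)\le\cE(\varphi)$.
\end{itemize}

\begin{theorem}[Abstract hydrodynamic limit]\label{abstract}
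Assume \textup{(A2)}, \textup{(A3)}, \textup{(I)--(III)}, and $\mu_N\to\mu$ vaguely. Then every sequence of SEPs with $\pi^N_0\to\rho_0\mu$ and $\varpi_0^N\to u_0\gamma$ vaguely in probability has hydrodynamic limit \eqref{limit}.
\end{theorem}
\begin{proof}
By linearity we may fix $\psi\in C_c(M;[0,1])$. Let $\alpha>0$.

\step1{The killed resolvent}
Let $f_N$ minimize
\[
J_N(f)=\cE_N(f)+\alpha\int(f-\psi)^2d\gamma_N
\]
among functions supported in the finite set $\cG_N\cap B(o,N)$. Truncation gives $0\le f_N\le1$, and comparison with $0$ shows that $(f_N)$ is admissible. Let $f$ be a subsequential limit from (II), and define $J$ as $J_N$ with $\cE$ and $\gamma$. For $\varphi\in C_c^\infty(M)$, the function $\mathbf 1_{\cG_N}\varphi_N$ is a competitor for large $N$. Its energy is at most that of $\varphi_N$, because $\cG_N$ is a union of components. So (I)--(III) give $J(f)\le J(\varphi)$. By Lemma \ref{core}, $f$ is the minimizer of $J$ on $\cF$. Thus the whole sequence converges to $f=\alpha\mathsf R_\alpha\psi$.

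\step2{The error has a sign}
On $\cG_N$ put $r_N=L_Nf_N-\alpha(f_N-\psi)$. Inside $B(o,N)$ we have $r_N=0$, by the Euler--Lagrange equation. Outside it $f_N=0$, so $r_N\ge0$. Symmetry of the rates gives $\int L_Nf_N\,d\gamma_N=0$. Hence
\[
0\le\|r_N\|_{L^1(\gamma_N)}=\alpha\int(\psi-f_N)\,d\gamma_N .
\]
On the other hand, $\liminf\int f_N\,d\gamma_N\ge\int f\,d\gamma=\int\psi\,d\gamma$ by (A2). It follows that $\|r_N\|_{L^1(\gamma_N)}\to0$ and $\int f_N\,d\gamma_N\to\int f\,d\gamma$. So no mass of $f_N$ escapes to infinity, and
\begin{equation}\label{L1}
\|f_N-\varphi\|_{L^1(\gamma_N)}\to\|f-\varphi\|_{L^1(\gamma)}\qquad\text{for all }\varphi\in C_c(M).
\end{equation}

\step3{The martingale and tightness}
By duality,
\[
\mathsf M^N_t=\langle\varpi^N_t,f_N\rangle-\langle\varpi^N_0,f_N\rangle-\int_0^t\langle\varpi^N_s,L_Nf_N\rangle\,ds
\]
is a martingale. Its predictable quadratic variation grows at rate
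\[
\frac1{2N^2}\sum_{x,y}c_N(x,y)\big(f_N(x)-f_N(y)\big)^2\big(\eta^N_s(x)-\eta^N_s(y)\big)^2\le\frac{\cE_N(f_N)}N .
\]
So $\mathsf M^N\to0$ locally uniformly in probability. Since $\varpi_s^N\le\gamma_N$, the integral term is Lipschitz in $t$, uniformly in $N$.

The bounded process $Y_N(t)=\langle\varpi_t^N,\psi\rangle$ differs from $\langle\varpi^N_t,f_N\rangle$ by at most $\|f_N-\psi\|_{L^1(\gamma_N)}$. By \eqref{L1}, this tends to
\[
\|\alpha\mathsf R_\alpha\psi-\psi\|_{L^1(\gamma)}=2\int(\psi-\alpha\mathsf R_\alpha\psi)_+\,d\gamma,
\]
which is arbitrarily small for large $\alpha$. Hence $(Y_N)$ is tight and its limit points are continuous.

\step4{Identification of the limit}
Integration by parts against $e^{-\alpha t}$ gives
\[
\alpha\int_0^\infty e^{-\alpha t}Y_N(t)\,dt=\langle\varpi^N_0,f_N\rangle+\int_0^\infty e^{-\alpha t}\langle\varpi^N_t,r_N\rangle\,dt+\int_0^\infty e^{-\alpha t}d\mathsf M^N_t .
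\]
The last two terms vanish in probability. The first tends to $\int u_0\,\alpha\mathsf R_\alpha\psi\,d\gamma$, by \eqref{L1} with $\varphi$ close to $f$ in $L^1(\gamma)$. This holds for all rational $\alpha>0$. By uniqueness of Laplace transforms, the only limit point of $(Y_N)$ is $t\mapsto\int\psi\,P_tu_0\,d\gamma$.

Finally, a component outside $\cG_N$ is finite and has diameter less than $\sqrt h$. The number of particles in it is a martingale with zero quadratic variation, and so is constant. By uniform continuity of $\psi$, the quantity $\langle\pi^N_t-\varpi^N_t,\psi\rangle$ differs from its initial value by $o(1)$, uniformly in $t$. This proves \eqref{limit}.
\end{proof}

\section{Convergence of discrete random walks}\label{s:conv}
We now show that (I)--(III) hold almost surely in the setting of either theorem. Assumption (A2) and the positivity of $\sigma$ are not used. Constants $C,c>0$ may depend on the compact set under consideration, but not on $N$.

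A \emph{cube} is a coordinate cube in a chart, and $2Q$ is the concentric cube of twice the side. In a chart, $|A|$ is Lebesgue measure, $Df$ is the coordinate gradient, and $\ell_\xi(x)=\xi\cdot x$. We define a quadratic form $a(x,\cdot)$ by $a(x,\xi)\,dx=\sigma_\lambda|\nabla\ell_\xi|^2d\mu$. The \emph{$L$-cells} are the cubes $Lh(z+[0,1)^m)$, $z\in\Z^m$. We write $A^h$ for the closed $h$-neighborhood of $A$.

\begin{lemma}\label{count}
Almost surely $\mu_N\to\mu$ vaguely. Moreover, for each compact $S$, all large $N$ and all Borel $A\subset S$,
\begin{equation}\label{U}
\frac{h^2}N\sum_{x\in V_N\cap A}\sum_{y\in V_N}c_N(x,y)\le C\mu_N(A)^{1/2},\qquad\mu_N(A)\le C\mu(A^h)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Y(x)=n^{-1}\#(V_N\cap\{x\}^h)$, and let $S'$ be a compact neighborhood of $S$. The concentration Lemma \ref{conc} gives the vague convergence, and shows that $\int_{S'}Y^2\,d(\mu+\mu_N)$ is eventually bounded by a constant. The left sides in \eqref{U} are at most $C\int_AY\,d\mu_N$ and $C\int_{A^h}Y\,d\mu$ respectively. Apply Cauchy--Schwarz.
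\end{proof}

\subsection{The cell problem and the upper bound}
For a cell $R$, let $R^-=\{x:d(x,M\setminus R)>h\}$ and
\[
\nu_N(R,\xi)=\min\{\cE_N(f;R):f=\ell_\xi\text{ off }R^-\},\qquad
\delta_N(R)=\sup_{|\xi|=1}\Big|\nu_N(R,\xi)-\int_Ra(x,\xi)\,dx\Big| .
\]
The function $\nu_N(R,\cdot)$ is a quadratic form. By truncation, an $L$-cell has a minimizer with $|f-\ell_\xi|\le CLh|\xi|$.

\begin{proposition}\label{cell}
For each closed cube $Q$, almost surely
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\sum_{L\text{-cells }R\subset Q}\delta_N(R)=0 .
\]
\end{proposition}
\begin{proof}
Adding a vertex $x$ cannot decrease $\nu_N(R,\xi)$. Giving it the value $\ell_\xi(x)$ shows that the increase is at most $CL^2|\xi|^2N^{-1}n^{-1}\#(V_N\cap\{x\}^h)$. Only boundedly many cells are affected. By Lemma \ref{conc}, it therefore suffices to consider the expectation of the sum.

Let $R_N(x)$ be the $L$-cell containing $x$. Since $\nu_N(R,\xi)\le\cE_N(\ell_\xi;R)$, the variables $\delta_N(R_N(x))/|R_N(x)|$ are bounded in $L^2$, uniformly in $x$, $L$ and large $N$. It is thus enough to show, for almost every $x$, that they tend to zero in probability as $N\to\infty$ and then $L\to\infty$. Take a Lebesgue point $x$ of $a$ and write $R=R_N(x)$. Then $|R|^{-1}\int_Ra(y,\xi)\,dy\to a(x,\xi)$. By polarization we may fix $\xi$.

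Suppose that $\lambda<\infty$. Let $P$ be the unit coordinate cube, seen as a parallelepiped in the Euclidean space $T_xM$. The coupling of Lemma \ref{local} shows that $\nu_N(R,\xi)/\mu(R)$ converges in law to $\nu_{\lambda p(x)}(LP,\nabla\ell_\xi(x))/\Vol(LP)$. As $L\to\infty$, this tends to $\sigma_\lambda(x)|\nabla\ell_\xi(x)|^2$ by Lemma \ref{sigma}, as required.

Suppose that $\lambda=\infty$. Condition on a vertex at $y\in R$. The two sums
\[
hL_N\ell_\xi(y)\qquad\text{and}\qquad\frac12\sum_{y'}c_N(y,y')\big(\ell_\xi(y')-\ell_\xi(y)\big)^2
\]
have variance $O(1/n)$. By \eqref{kL1}, their means tend to $0$ and $C_k|\nabla\ell_\xi(x)|^2$, uniformly in $y$. Also $\mu_N(R)/\mu(R)\to1$ in probability. The Mecke formula now gives, in probability,
\[
|R|^{-1}\int_Rh|L_N\ell_\xi|\,d\mu_N\to0,\qquad|R|^{-1}\cE_N(\ell_\xi;R)\to a(x,\xi).
\]
For a minimizer $\ell_\xi+\phi$ with $|\phi|\le CLh$, expanding the square gives
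\[
0\le\cE_N(\ell_\xi;R)-\nu_N(R,\xi)\le2\int\phi\,L_N\ell_\xi\,d\mu_N\le CL\int_Rh|L_N\ell_\xi|\,d\mu_N .
\]
So the convergence holds for each fixed $L$.
\end{proof}

We apply Proposition \ref{cell} to a fixed countable family of cubes whose interiors cover $M$, and which includes the countably many cubes selected after Proposition \ref{ext}. It then holds for all their subcubes. Any bounded open set can be filled, up to arbitrarily small measure, by finitely many disjoint closed subcubes.

\begin{proposition}\label{upper}
Almost surely, \textup{(III)} holds.
\end{proposition}
\begin{proof}
Fill a bounded neighborhood of the support of $\varphi$ by such subcubes, up to measure $\eps$. In each $L$-cell $R$ contained in one of them, let $\xi_R$ be the value of $D\varphi$ at the center, and let $v_R$ be a minimizer as above for $\nu_N(R,\xi_R)$. Put
\[
\varphi_N=\varphi+\sum_R(v_R-\ell_{\xi_R}).
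\]
Then $|\varphi_N-\varphi|\le CLh$. On $R^h$ we have $\varphi_N=v_R+(\varphi-\ell_{\xi_R})$, and the bracket has Lipschitz constant $O(Lh)$. By \eqref{U} and \eqref{null},
\[
\sum_R\cE_N(\varphi_N;R)=\sum_R\nu_N(R,\xi_R)+o(1)\le\cE(\varphi)+C\sum_R\delta_N(R)+o(1).
\]
At a vertex outside the cells, and at its neighbors, $\varphi_N=\varphi$. By Lemma \ref{count}, these vertices contribute at most $C\sqrt\eps+o(1)$. Let $N\to\infty$, $L\to\infty$ and $\eps\to0$, and take a diagonal sequence.
\end{proof}

\subsection{Extension to the manifold}
We use two published results. Two sites of $\Z^m$ are \emph{$*$-adjacent} if their $\ell^\infty$ distance is $1$. A \emph{lattice path} is a nearest-neighbor path.
\begin{itemize}
\item[(PP)] (Penrose and Pisztora \cite{PP}; see also \cite[Proposition 2.2]{AV}). Let $m\ge2$, $s>\lambda_c$ and $0<c<1/2$. With probability tending to $1$ as $K\to\infty$, the graph induced by $\omega_s$ on a cube of side $K$ has exactly one component of diameter at least $cK$.
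\item[(K)] (Kesten \cite[Lemma 2.23]{K}; see also \cite{T}). Let $m\ge2$ and let $B\subset\Z^m$ be finite and $*$-connected. Let $\partial B$ be the set of sites that are $*$-adjacent to $B$ and joined to infinity by a lattice path avoiding $B$. Then any two sites of $\partial B$ are joined by a lattice path in $\partial B$.
\end{itemize}
If $\lambda<\infty$, let $V_N^T$ be the union of the components of $G_N$ of diameter at least $Th$. If $\lambda=\infty$, let $V_N^T=V_N$.

\begin{proposition}\label{ext}
Every $x_0\in\Omega$ is the center of a closed cube $Q$, with $4Q\subset\Omega$, such that the following holds almost surely. For every admissible $(f_N)$ there are functions $\bar f_N$ on $2Q$ such that, for large $N$,
\[
\|\bar f_N\|_\infty\le\|f_N\|_\infty,\qquad\|D\bar f_N\|_{L^{3/2}(2Q)}\le C\cE_N(f_N)^{1/2},
\]
and $\lim_{T\to\infty}\limsup_N\mu_N(X_N^T)=0$, where
\[
X_N^T=\Big\{x\in V_N^T\cap Q:\ x\notin\cG_N\ \text{ or }\ \sup_{y\in\{x\}^h}|f_N(x)-\bar f_N(y)|>Th\Big\}.
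\]
\end{proposition}
\begin{proof}
Work in normal coordinates at $x_0$, in a neighborhood where $d$ and the coordinate distance differ by a factor at most $2$.

\step1{Good sites}
For a constant $K>0$ and $z\in\Z^m$, let $Q_z=Kh(z+[0,1)^m)$ and $A_z=V_N^K\cap Q_z$. Let $A_z^+=V_N^K\cap3Q_z$. Call $z$ \emph{good} if $\#A_z\ge n/C_*$ and, for every $f$,
\begin{equation}\label{good}
\frac1{n^2}\sum_{x,y\in A_z^+}\big(f(x)-f(y)\big)^2\le C_*h^{2-m}\cE_N(f;9Q_z).
\end{equation}
Otherwise call it \emph{bad}. Goodness is a finite-range dependent property. For $K\ge2$, the range in lattice units depends only on $m$. Applying \eqref{good} to the indicator of a component shows that, for good $z$, the set $A_z^+$ lies in one component.

Suppose that $\lambda<\infty$, and let $s=\lambda p(x_0)>\lambda_c$. For large $K$, the following holds in $\omega_s$ with high probability. The infinite component meets $[0,K)^m$, and by (PP) the graph induced on the concentric cube of side $9K$ has only one component of diameter at least $K/4$. By (A1), this finite component has a finite Poincar\'e constant, which with high probability is less than a large deterministic number. Under the coupling of Lemma \ref{local}, $A_z$ is then nonempty and $A_z^+$ is contained in that component. So, given $\delta>0$, we can choose $K\ge2$, then $C_*$, and then $Q$, such that each $z$ with $Q_z\subset4Q$ is bad with probability at most $\delta$ for large $N$.

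Suppose that $\lambda=\infty$. The function $z\mapsto\int k(|w|)k(|w-z|)\,dw$ is continuous and positive at $0$. Fix $K$ so small that it is positive for $|z|\le3\sqrt mK$, and take $Q$ small. By \eqref{kL1}, Chernoff's bound and the Mecke formula, outside an event of probability $Cn^2e^{-cn}$ we have
\[
\#A_z\ge cn,\qquad\#A_z^+\le Cn,\qquad\sum_{w\in V_N}k_{xw}k_{wy}\ge cn\quad\text{for distinct }x,y\in A_z^+ .
\]
The last bound implies
\[
cn\big(f(x)-f(y)\big)^2\le2\|k\|_\infty\sum_w\Big(k_{xw}\big(f(x)-f(w)\big)^2+k_{yw}\big(f(y)-f(w)\big)^2\Big).
\]
Summing over $x,y$ gives \eqref{good}. So a site is bad with probability at most $\delta=e^{-cn}$, for a smaller $c$.

\step2{Bad clusters}
Consider only sites with $Q_z\subset4Q$. A \emph{cluster} is a $*$-connected component of bad sites. Let $B(z)$ be the cluster of $z$, taken empty if $z$ is good. There are at most $C^j$ $*$-connected sets of $j$ sites containing $z$, and each contains $cj$ independent sites. Hence $\#B(z)\ge j$ has probability at most $\beta^j$, where $\beta=C\delta^c$. If $\lambda<\infty$, choose $\delta$ so that $\beta\le1/2$. If $\lambda=\infty$, then $\beta\to0$.

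There are at most $CN$ sites. By Borel--Cantelli, there are eventually no bad sites if $m=1$, and none along the values of $N$ with $n>\sqrt N$. For the remaining $N$ we have $h^m\le N^{-1/2}$, and eventually all clusters have at most $\log^2N$ sites. For $q\ge2$, the variables $\min\{\#B(z),\log^2N\}^{q-1}$ can be split into $O(\log^{2m}N)$ classes of independent variables. Apply Hoeffding's inequality to each class. Since $\sum_z(\#B(z))^{q-1}=\sum_B(\#B)^q$, we obtain almost surely
\begin{equation}\label{clusters}
\limsup_Nh^m\sum_B(\#B)^q\le C_q,\qquad\text{with }C_q=0\text{ if }\lambda=\infty .
\end{equation}

The \emph{hull} $\hat B$ of a cluster $B$ is the set of sites from which every lattice path to infinity meets $B$. Its $\ell^\infty$ diameter is less than $\#B$, so $\#\hat B\le(\#B)^m$. Every lattice edge leaving $\hat B$ starts in $B$. Distinct clusters are not $*$-adjacent, so each lies entirely inside or entirely outside the hull of the other. Consequently two hulls are nested or disjoint. Disjoint hulls are not $*$-adjacent, since otherwise one unit cube would meet both clusters. Let $\cH$ be the union of the hulls. For a maximal hull $\hat B$, the set $\partial B$ is therefore disjoint from $\cH$. All hulls have vanishing diameter in $M$, so $\partial B$ consists of good sites whenever the cubes of $\hat B$ meet $3Q$.

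\step3{Construction of the extension}
Write $f=f_N$. For good $z$, let $g(z)$ be the mean of $f$ over $A_z$. For a lattice edge $e=\{z,z'\}$, put $\nabla_eg=|g(z)-g(z')|/h$. Jensen's inequality and \eqref{good} give
\begin{equation}\label{goodsum}
h^m\sum_{e\text{ with good ends}}(\nabla_eg)^2+\frac1{Nh^2}\sum_{z\text{ good}}\sum_{x\in A_z}\big(f(x)-g(z)\big)^2\le C\cE_N(f).
\end{equation}
For sites whose cubes meet $3Q$, put $\bar g=g$ off $\cH$. On each maximal hull $\hat B$, let $\bar g$ be constant, equal to the value of $g$ at one site of $\partial B$. Let $b_B=\sum_{e\subset\partial B}(\nabla_eg)^2$. At most $C\#B$ edges leave $\hat B$. On each of them, (K) gives $\nabla_e\bar g\le C(\#B\cdot b_B)^{1/2}$. Their total contribution to $h^m\sum_e(\nabla_e\bar g)^{3/2}$ is thus at most
\[
Ch^m\sum_B(\#B)^{7/4}b_B^{3/4}\le C\Big(h^m\sum_B(\#B)^7\Big)^{1/4}\Big(h^m\sum_Bb_B\Big)^{3/4}\le C\cE_N(f)^{3/4}.
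\]
Here we used \eqref{clusters}, \eqref{goodsum}, and the fact that an edge lies in boundedly many sets $\partial B$. The other edges are covered by \eqref{goodsum}. The multilinear interpolation $\bar f_N$ of the values $\bar g(z)$ at the points $Khz$ satisfies the first two claims.

\step4{Comparison with the original function}
Fix large integers $I$ and $t$. Call a site with cube in $2Q$ \emph{rough} if it is an end of a lattice edge with $\nabla_e\bar g>t$. If $\lambda<\infty$, also call $z$ rough in each of the following cases:
\begin{itemize}
\item $Q_z$ contains more than $t$ vertices;
\item some vertex $x\in Q_z$ has a neighbor $y$ with $|f(x)-f(y)|>th$;
\item $z$ is good and $|f(x)-g(z)|>th$ for some $x\in A_z$.
\end{itemize}
Then $\limsup_Nh^m\#\{\text{rough sites}\}\le\eps(t)$, where $\eps(t)\to0$ as $t\to\infty$. Except in the second case, this follows from Markov's inequality and Step 3. In the second case, the energy bound allows at most $CN/t$ such edges with $k_{xy}\ge1/t$. By Lemma \ref{conc}, the number of edges near $2Q$ with $k_{xy}<1/t$ is at most
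\[
CN\,\big|\{r\in[0,1]:k(r)<1/t\}\big|+o(N),
\]
and (A1) applies.

Discard the vertices in $Q_z$ if $z$ is within $\ell^\infty$ distance $2I$ of a rough site, or lies in the hull of a cluster with more than $I$ sites. If $\lambda=\infty$, also discard the vertices in all cubes of $\cH$, and those $x\in A_z$ with $z$ good and $|f(x)-g(z)|>th$. By \eqref{U}, \eqref{clusters} and \eqref{goodsum}, the discarded vertices of $Q$ have $\mu_N$-measure at most
\[
C\big(I^{-1}+I^m\eps(t)\big)^{1/2}+Ct^{-2}+o(1).
\]
This is small if we take $I$ and then $t$ large. It remains to show that no other vertex $x$ belongs to $X_N^T$ once $T\ge T(I,t)$. For $\lambda=\infty$ this is immediate from the definitions.

Let $\lambda<\infty$ and $x\in V_N^T\cap Q_z\cap Q$. If $z\notin\cH$, put $y=x$ and $z'=z$. Otherwise, the component of $x$ is too large to stay in the cubes of the maximal hull containing $z$. Follow a self-avoiding path from $x$ until it first leaves them, at a vertex $y\in Q_{z'}$. As $K\ge2$, the site $z'$ is $*$-adjacent to the hull, so $z'\notin\cH$. In both cases $y\in A_{z'}$, and the path has at most $tI^m$ steps. Therefore, on $\{x\}^h$,
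\[
|f(x)-\bar f_N|\le|f(x)-f(y)|+|f(y)-g(z')|+|g(z')-\bar f_N|\le(t^2I^m+t+CIt)h\le Th .
\]
Finally, take a lattice path from $z'$ to infinity and divert it around each maximal hull along $\partial B$. This gives a path of good sites from $z'$ to the boundary of $3Q$. The sets $A_{z''}$ along it are nonempty and lie in one component. So the component of $x$ has diameter bounded below, and $x\in\cG_N$ for large $N$.
\end{proof}

We select countably many of these cubes $Q$ whose interiors cover $\Omega$.

\subsection{Compactness and the lower bound}
\begin{proposition}\label{lower}
Almost surely, \textup{(I)} and \textup{(II)} hold.
\end{proposition}
\begin{proof}
\step1{Density of the mobile vertices}
For $\lambda=\infty$, property (I) is in Lemma \ref{count}. Let $\lambda<\infty$. For an integer $T$, let $\theta^T(x)$ be the probability that the component of $0$ in $\omega_{\lambda p(x)}\cup\{0\}$ has diameter at least $T$. Membership in $V_N^T$ depends only on the points within distance $(T+1)h$. So Lemmas \ref{conc} and \ref{local} and the Mecke formula give $\mu_N|_{V_N^T}\to\theta^T\mu$ vaguely. Since $\theta^T\downarrow\theta_\lambda$ and $\cG_N\subset V_N^T$ for large $N$, every limit point of $\gamma_N$ is at most $\gamma$. It equals $\gamma$ on $\Omega$, by Proposition \ref{ext} with $f_N=0$. Now \eqref{null} gives (I).

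\step2{Compactness}
Let $(f_N)$ be admissible. By Rellich's theorem and a diagonal argument, we may assume that $\bar f_N\to f_Q$ in $L^1(2Q)$ and weakly in $W^{1,3/2}(2Q)$, for each selected $Q$. Let $\psi$ be continuous on $2Q$ and let $\eps>0$. Suppose that $x\in\cG_N\cap Q\setminus X_N^T$ and $|f_N(x)-\psi(x)|>2\eps$. Then $|\bar f_N-\psi|>\eps$ on $\{x\}^h$ for large $N$. Using \eqref{U} and letting $T\to\infty$, we get
\[
\limsup_N\gamma_N\big(Q\cap\{|f_N-\psi|>2\eps\}\big)\le C\big(\eps^{-1}\|f_Q-\psi\|_{L^1(2Q)}\big)^{1/2}.
\]
Taking $\psi$ close to $f_Q$ and using (I) shows that $f_N\to f_Q$ for test functions supported over the interior of $Q$. As $\theta_\lambda>0$ on $\Omega$, the $f_Q$ agree on overlaps of the interiors, and define $f\in W^{1,3/2}_{\rm loc}(\Omega)$. Since $\gamma(M\setminus\Omega)=0$, a partition of unity gives $f_N\to f$.

The energy $\cE_N(f_N;\cdot)$ is additive over disjoint sets. It therefore remains to prove that, for a closed subcube $Q'$ of a selected $Q$,
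\begin{equation}\label{goal}
\liminf_N\cE_N(f_N;Q')\ge\int_{Q'}a(x,Df)\,dx .
\end{equation}

\step3{Choice of a scale}
Fix $b\ge1$ and a small $\tau>0$. Choose $T$ with $\limsup_N\mu_N(X_N^T)\le\sqrt\tau$. Choose $j_0$ so large that every $L=2^j$ with $j\ge j_0$ satisfies
\[
\tau^2L\ge C_1bT,\qquad\limsup_N\sum_{L\text{-cells }R\subset Q}\delta_N(R)\le\tau,
\]
where $C_1$ is a large constant depending on the chart. Let $\ell_R$ be the affine function with the same mean and the same mean gradient $\zeta_R$ as $\bar f_N$ on $R$. Lemma \ref{affine} provides $L=2^{j_N}$, with $j_N\ge j_0$ bounded in $N$, such that
\begin{equation}\label{aff}
\sum_{L\text{-cells }R\subset Q}\int_R|\bar f_N-\ell_R|\,dx\le\tau^3Lh .
\end{equation}
Let $\mathcal R$ be the set of $L$-cells $R\subset Q'$ with $|\zeta_R|\le b$.

\step4{Comparison with the cell problem}
Fix $R\in\mathcal R$. Put $\tilde f=f_N$ on $V_N^T$. On every other component that meets $R$, let $\tilde f$ be constant, equal to the value of $\ell_R$ at one of its vertices. This does not increase the increment on any edge, and $|\tilde f-\ell_R|\le\tau^2Lh$ on these components.

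Let $\phi$ be $\tilde f-\ell_R$ truncated at $\pm\tau^2Lh$. Let $\chi$ take values in $[0,1]$, vanish off $R^-$, equal $1$ on $(1-\tau)R$, and have Lipschitz constant $C/(\tau Lh)$. Up to an additive constant, $v=\ell_R+\chi\phi$ is a competitor for $\nu_N(R,\zeta_R)$. For an edge $xy$ with $x\in R$, write $\nabla v=v(x)-v(y)$. Then
\[
\nabla v=\beta\,\nabla\tilde f+(1-\beta)\nabla\ell_R+\phi(y)\nabla\chi
\]
for some $\beta\in[0,1]$, and the last term is at most $C\tau h$ in absolute value.

Let $W$ be the set of vertices that lie in some $R\in\mathcal R$ and either are outside $(1-\tau)R$ or satisfy $|\tilde f-\ell_R|>\tau^2Lh$. We can take $\beta=1$ unless $x$ or $y$ is in $W$. By convexity,
\[
(\nabla v)^2\le(1+\tau)(\nabla f_N)^2+Cb^2h^2\big(\mathbf 1_W(x)+\mathbf 1_W(y)\big)+C\tau h^2 .
\]
Summing, and using the symmetry of the rates and \eqref{U}, we obtain
\begin{equation}\label{comp}
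\sum_{R\in\mathcal R}\nu_N(R,\zeta_R)\le(1+\tau)\cE_N(f_N;Q')+Cb^2\mu_N(W)^{1/2}+C\tau .
\end{equation}
The $h$-neighborhood of the union of the layers $R\setminus(1-\tau)R$ has volume at most $C\tau$. If a vertex $x\in W$ is neither in these layers nor in $X_N^T$, then $|\bar f_N-\ell_R|\ge\tau^2Lh/2$ on $\{x\}^h\subset R$. By \eqref{aff}, these neighborhoods cover a volume of at most $2\tau$. So \eqref{U} gives $\mu_N(W)\le C\sqrt\tau$ for large $N$.

\step5{Passage to the limit}
Put $\zeta_N=\sum_{R\in\mathcal R}\zeta_R\mathbf 1_R$. By \eqref{comp} and the choice of $j_0$, for large $N$,
\[
\int_{Q'}a(x,\zeta_N)\,dx\le(1+\tau)\cE_N(f_N;Q')+Cb^2\tau^{1/4}.
\]
The cell averages of $D\bar f_N$ converge weakly to $Df$ in $L^{3/2}(Q')$. They differ from $\zeta_N$ by at most $Cb^{-1/2}+o(1)$ in $L^1(Q')$. Let $\xi$ be a bounded measurable vector field. With $a(x;\cdot,\cdot)$ the bilinear form, we have $a(x,\zeta_N)\ge2a(x;\xi,\zeta_N)-a(x,\xi)$. Letting $N\to\infty$, then $\tau\to0$, and then $b\to\infty$ gives
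\[
\liminf_N\cE_N(f_N;Q')\ge\int_{Q'}\big(2a(x;\xi,Df)-a(x,\xi)\big)\,dx .
\]
The supremum over $\xi$ is \eqref{goal}.
\end{proof}

The next lemma goes back to Tanemura \cite{Ta} for the standard Boolean model. We include a proof that covers our kernels.

\begin{lemma}\label{pos}
Under \textup{(A1)}, $\sigma(s)>0$ for $s>\lambda_c$.
\end{lemma}
\begin{proof}
Take $M=\R^m$, $U=0$ and $Nh^m=s$. Let $Q$ be a cube from Proposition \ref{ext}, and let $\varphi\in C_c^\infty(\R^m)$ be nonconstant on $Q$. If $\sigma(s)=0$, Proposition \ref{upper} gives $\varphi_N\to\varphi$ with $\cE_N(\varphi_N)\to0$. By Proposition \ref{ext}, a subsequence of the extensions $\bar\varphi_N$ converges to a constant. By Step 2 above, $\varphi$ equals this constant on $Q$, which is a contradiction.
\end{proof}

Theorem \ref{abstract}, Lemma \ref{count} and Propositions \ref{upper} and \ref{lower} prove Theorem \ref{sparse} and the direct part of Theorem \ref{dense}. The exceptional null set depends only on the graphs, and not on the initial data or on the choice of SEP.

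\section{Sharpness of the assumptions}\label{s:sharp}
\begin{proof}[Proof of the converse in Theorem \ref{dense}]
The constant process $\eta^N_t\equiv1$ is an SEP, and its hydrodynamic limit is $1$. So the conclusion forces $P_t1=1$.

Suppose next that $n\to\lambda\in[0,\infty)$ along a subsequence. Let $v_m$ be the volume of the Euclidean unit ball. The restriction of $\mu_N$ to the isolated vertices converges vaguely in probability to $e^{-\lambda v_mp}\mu$. For $\lambda>0$ this follows from the Mecke formula and Lemma \ref{conc}. For $\lambda=0$, the expected number of non-isolated vertices in a compact set is $o(N)$. Along a further subsequence the convergence is almost sure.

The heat kernel at time $1$ is locally bounded, so a small enough ball $B$ satisfies
\[
\sup_BP_1\mathbf 1_B<\inf_Be^{-\lambda v_mp}.
\]
Start with particles exactly on $V_N\cap B$, so that $\rho_0=\mathbf 1_B$. Isolated vertices never change their occupation. Hence every limit point of $\pi_1^N$ along this subsequence has density at least $e^{-\lambda v_mp}$ in $B$, and differs from $(P_1\mathbf 1_B)\mu$.
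\end{proof}

\begin{remark}
In dimension one, a theorem valid for all $(M,\mu)$ needs the logarithm. Suppose that $Nh\le C\log N$ along a subsequence, and take $M=\R$ with a constant $p<1/C$. An interval of length $h$ is empty with probability at least $N^{-Cp}$, and $h^{-1}N^{-Cp}\to\infty$. So with high probability any fixed interval contains a gap that no particle can cross.
\end{remark}

\begin{remark}[The exceptional values of $\lambda$]\label{open}
We have not been able to remove (A3) from Theorem \ref{sparse}. It is used only in \eqref{null} and Lemma \ref{core}. The first use is unnecessary if $\theta(\lambda_c)=0$. The second is unnecessary if
\begin{equation}\label{conj}
\sigma(s)\le C(s-\lambda_c)\qquad\text{for }s>\lambda_c .
\end{equation}
To see this, put $b=\lambda p-\lambda_c$ and $\chi_\eps=\min\{1,(b/\eps-1)_+\}$. For nonnegative $\zeta\in C_c^\infty(M)$, the bound \eqref{conj} gives
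\[
\int\zeta\sigma_\lambda|\nabla\chi_\eps|^2d\Vol\le2C\int\zeta\,\nabla\chi_\eps\cdot\nabla b\,d\Vol=-2C\int\chi_\eps\dv(\zeta\nabla b)\,d\Vol,
\]
which is bounded in $\eps$. So a bounded $u\in\cF$ with bounded support is the weak limit of the functions $\chi_\eps u$, and these have compact support in $\Omega$. Theorem \ref{sparse} would therefore hold for every $\lambda$ and $U$, given these two facts about near-critical continuum percolation. We know of no proof of \eqref{conj}. For bond percolation on $\Z^m$ in high dimensions, Gu, Hutchcroft and Li \cite{GHL} have shown that the conductivity vanishes with exponent $3$.
\end{remark}

\appendix
\section{Computational lemmas}
\begin{lemma}\label{sigma}
For each $s>0$ there is $\sigma(s)\in[0,C_k]$ such that, for every parallelepiped $P\subset\R^m$,
\[
\nu_s(LP,\xi)/|LP|\to\sigma(s)|\xi|^2\quad\text{in }L^1
\]
as the integer $L$ tends to infinity. The function $\sigma$ is nondecreasing, and $\sigma\le2C_k\theta$.
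\end{lemma}
\begin{proof}
Gluing minimizers shows that $\nu_s(\cdot,\xi)$ is subadditive over disjoint sets. It is stationary and nonnegative. It is bounded by the energy of $\ell_\xi$, which is additive and has mean $C_k|\xi|^2|A|$. The subadditive ergodic theorem \cite{AK}, applied on the lattice generated by $P$, gives convergence in $L^1$ to a constant. A large copy of one parallelepiped can be tiled, up to a small fraction of its volume, by copies of another. So the limit does not depend on $P$. It is a rotation-invariant quadratic form in $\xi$, and hence equals $\sigma(s)|\xi|^2$.

For $s'<s$, retain each point of $\omega_s$ with probability $s'/s$ and restrict a minimizer to the retained points. Each edge survives with probability $(s'/s)^2$, so $\E\nu_{s'}\le\E\nu_s$.

For the last bound, use the competitor that is constant on each component lying at distance more than $1$ from the complement of the cube, and equals $\ell_{e_1}$ elsewhere. The Mecke formula gives
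\[
\sigma(s)\le\frac12\int k(|z|)z_1^2\,\mathbb P\big(0\text{ is in an infinite component of }\omega_s\cup\{0,z\}\big)\,dz .
\]
On this event, one of $0$ and $z$ is in an infinite component when added alone. So the probability is at most $2\theta(s)$.
\end{proof}

\begin{lemma}\label{conc}
Suppose that $\inf_Nn_N>0$. Let $F_N$ be measurable functions of a point configuration in a compact set $S$, with $F_N(\emptyset)$ finite. Suppose that, for constants $C,q$ and all $V$ and $x$,
\[
|F_N(V\cup\{x\})-F_N(V)|\le\frac CN\Big(1+\frac{\#(V\cap B(x,Ch))}n\Big)^q .
\]
Then $F_N(V_N)-\E F_N(V_N)\to0$ almost surely, whatever the joint law of the $V_N$.
\end{lemma}
\begin{proof}
In law, $V_N$ is the union of $N$ independent Poisson processes $V^{(i)}$ of intensity $\mu$. Add the points of $V^{(i)}\cap S$ one at a time to the union of the others. Poisson moment bounds give $\|F_N(V_N)-F_N(V_N\setminus V^{(i)})\|_4\le C/N$. So the increments of the Doob martingale that reveals $V^{(1)},\dots,V^{(N)}$ have $L^4$ norm at most $2C/N$. Burkholder's inequality gives $\E|F_N-\E F_N|^4\le CN^{-2}$, and Borel--Cantelli applies.
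\end{proof}

\begin{lemma}\label{local}
Let $x_N\to x$ in a chart, and let $|\cdot|_x$ be the Riemannian norm at $x$. Put $d_N(z,z')=d(x_N+hz,x_N+hz')/h$. Then, locally uniformly in $z$,
\begin{equation}\label{kL1}
\int\big|k(d_N(z,z'))-k(|z-z'|_x)\big|\,dz'\to0 .
\end{equation}
Suppose also that $n\to\lambda\in(0,\infty)$ and that \textup{(A1)} holds. Given a bounded set and $\eps>0$, we can couple $(V_N-x_N)/h$ with $\omega_{\lambda p(x)}$ in $(\R^m,|\cdot|_x)$ so that the following has probability tending to $1$. In that set the two graphs have the same vertices and edges, and on each edge the ratio $k(d_N(z,z'))/k(|z-z'|_x)$ lies in $[1-\eps,1+\eps]$.
\end{lemma}
\begin{proof}
We have $d_N(z,z')\to|z-z'|_x$ locally uniformly, which gives \eqref{kL1} for continuous kernels. By geodesic polar coordinates, the image of Lebesgue measure under $d_N(z,\cdot)$ has a uniformly bounded density on $[0,2]$. Approximating $k$ in $L^1$ by continuous kernels supported in $[0,2]$ proves \eqref{kL1}.

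The rescaled intensity converges locally uniformly. So the two processes, restricted to a bounded set, can be made equal with probability tending to $1$. By the Mecke formula, \eqref{kL1} and (A1), the expected number of pairs violating either remaining condition tends to zero.
\end{proof}

The last lemma is a soft form of the multiscale Poincar\'e inequality of \cite{AKM}, combined with a pigeonhole argument over scales.

\begin{lemma}\label{affine}
Let $w_N$ be bounded in $W^{1,3/2}(2Q)$, and let $\kappa>0$ and $j_0\ge0$. There is $J$ such that, for every large $N$, some $j\in[j_0,J]$ satisfies
\[
\sum_{2^j\text{-cells }R\subset Q}\int_R|w_N-\ell_R|\,dx\le\kappa2^jh .
\]
Here $\ell_R$ is the affine function with the same mean and mean gradient as $w_N$ on $R$.
\end{lemma}
\begin{proof}
On the unit cube, let $\Pi^{(i)}$ denote averaging over dyadic cubes of side $2^{-i}$. For each $\eps>0$ there is $i$ such that every $w$ of mean zero satisfies
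\[
\|w\|_1\le\eps\|Dw\|_{3/2}+i\|\Pi^{(i)}Dw\|_1 .
\]
Otherwise Rellich's theorem would give a limit $w$ of mean zero, with $\|w\|_1=1$ and $\Pi^{(i)}Dw=0$ for all $i$, which is impossible.

Let $F=Dw_N$, extended by zero, and let $\Pi_j$ denote averaging over $2^j$-cells. Apply the rescaled inequality to $w_N-\ell_R$ and sum over $R$. For $j\ge i$, H\"older's inequality gives
\[
\frac1{2^jh}\sum_R\int_R|w_N-\ell_R|\,dx\le C\eps+i\,\|\Pi_{j-i}F-\Pi_jF\|_{L^1(Q)} .
\]
Write $F=F'+F''$ with $F'=F\mathbf 1_{|F|\le t}$, so that $\|F''\|_1\le Ct^{-1/2}$. For $j=j_0+i,\dots,j_0+li$, the functions $\Pi_{j-i}F'-\Pi_jF'$ are orthogonal in $L^2$. One of them therefore has norm at most $Ct/\sqrt l$. For this $j$ the right side is at most $C\eps+Ci(t^{-1/2}+t\,l^{-1/2})$. Choose $\eps$, then $t$, and then $l$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} M. A. Akcoglu and U. Krengel, Ergodic theorems for superadditive processes, \emph{J. Reine Angew. Math.} 323 (1981).
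\bibitem{AP} P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} 24 (1996).
\bibitem{AD} S. Armstrong and P. Dario, Elliptic regularity and quantitative homogenization on percolation clusters, \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.
\bibitem{AV} S. Armstrong and R. Venkatraman, Quantitative homogenization and large-scale regularity of Poisson point clouds, arXiv:2309.12900.
\bibitem{BC} A. Braides and M. Caroccia, Asymptotic behavior of the Dirichlet energy on Poisson point clouds, arXiv:2203.16877.
\bibitem{C} M. Caroccia, A compactness theorem for functions on Poisson point clouds, arXiv:2205.05465.
\bibitem{DM} G. Dal Maso and L. Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986).
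\bibitem{DGM} K. Dubin, C. Gorski and M. Michelen, The geometry of the giant component of random geometric graphs, arXiv:2606.01627.
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{F08} A. Faggionato, Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit, \emph{Electron. J. Probab.} 13 (2008).
\bibitem{F22} A. Faggionato, Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization, arXiv:2011.11361.
\bibitem{GS} N. Garc\'ia Trillos and D. Slep\v cev, Continuum limit of total variation on point clouds, arXiv:1403.6355.
\bibitem{GR} B. van Ginkel and F. Redig, Hydrodynamic limit of the symmetric exclusion process on a compact Riemannian manifold, \emph{J. Stat. Phys.} 178 (2020).
\bibitem{GJ} P. Gon\c calves and M. Jara, Scaling limits for gradient systems in random environment, \emph{J. Stat. Phys.} (2008).
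\bibitem{GHL} C. Gu, T. Hutchcroft and X. Li, Diffusivity and metric exponents for slightly supercritical percolation in high dimensions, arXiv:2611.30115.
\bibitem{IKT} S. Ishiwata, H. Kawabi and K. Tsunoda, Hydrodynamic limit of exclusion processes with killing on weighted Riemannian manifolds via a graph discretization, arXiv:2609.06892.
\bibitem{JL} M. Jara and C. Landim, Quenched non-equilibrium central limit theorem for a tagged particle in the exclusion process with bond disorder, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).
\bibitem{JRV} J. Junn\'e, F. Redig and R. Versendaal, Hydrodynamic limit of the symmetric exclusion process on complete Riemannian manifolds and principal bundles, arXiv:2410.20167.
\bibitem{K} H. Kesten, Aspects of first passage percolation, Lecture Notes in Math. 1180, Springer, 1986.
\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.
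\bibitem{PP} M. D. Penrose and A. Pisztora, Large deviations for discrete and continuous percolation, \emph{Adv. in Appl. Probab.} 28 (1996).
\bibitem{Ta} H. Tanemura, Behavior of the supercritical phase of a continuum percolation model on $\R^d$, \emph{J. Appl. Probab.} 30 (1993).
\bibitem{T} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013).
\end{thebibliography}

\end{document}
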